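\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dbR}{\mathbb{R}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbE}{\mathbb{E}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}

\begin{document}

\title{\bf A Short Proof of Uniqueness for\\ Forward Backward SDEs in Weak Formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Zhang proved uniqueness in law for nondegenerate Markovian FBSDEs in weak
formulation, whose forward diffusion coefficient may depend on $Z$. They assume a
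comparison principle for the associated PDE, and argue through nodal sets and viscosity
solutions. We give a direct proof, in which one elementary estimate in the supremum norm
is applied twice: to a mollified terminal condition near the terminal time, and to a
classical solution of the PDE before that. The proof needs neither the comparison
principle nor the decay condition that Wang and Zhang impose on $\pa_z\si$. It also shows
that the solution is strong and pathwise unique.
\end{abstract}

\noindent{\bf Keywords.} Forward backward SDEs, weak formulation, weak solution, pathwise
uniqueness, quasilinear PDEs.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H10, 60H30, 35K59

\section{Introduction}

A Markovian FBSDE in weak formulation, in the sense of Wang \& Zhang \cite{WZ}, is the system
\begin{equation}\label{FBSDE}
\left\{\begin{aligned}
X_t&=x_0+\int_0^t\si(s,\Theta_s)\,dB_s,\\
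Y_t&=g(X_T)+\int_t^T f(s,\Theta_s)\,ds-\int_t^T Z_s\,dX_s+N_T-N_t,
\end{aligned}\right.
\qquad t\in[0,T].
\end{equation}
Here $\Theta:=(X,Y,Z)$, $B$ is a Brownian motion, and $N$ is a martingale orthogonal to $X$.
The corresponding PDE is
\begin{equation}\label{PDE}
\cL u:=\pa_tu+\frac12\si\si^\top(t,x,u,\pa_xu):\pa^2_{xx}u+f(t,x,u,\pa_xu)=0,
\qquad u(T,\cdot)=g,
\end{equation}
and one expects the nonlinear Feynman-Kac formula
\begin{equation}\label{FK}
Y_t=u(t,X_t),\qquad Z_t=\pa_xu(t,X_t),\qquad N_t=0.
\end{equation}

The main theorem of \cite{WZ}, Theorem 4.9 there, says that the weak solution of
\eqref{FBSDE} is unique in law. The coefficients are Lipschitz and $\si$ is nondegenerate,
as in Assumption \ref{assum} below, and there are two further hypotheses. The first is the
comparison principle for viscosity solutions of \eqref{PDE}. The second is that either $X$
is one dimensional or
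\begin{equation}\label{decay}
|\si(t,x,y,z_1)-\si(t,x,y,z_2)|\le \frac{C_0}{1+|z_1|}|z_1-z_2|.
\end{equation}
Their proof follows the method of Ma, Zhang \& Zheng \cite{MZZ} and Ma \& Zhang \cite{MZ}.
From a priori estimates for the PDE, it builds weak solutions as limits of martingale
problems. It then shows that the envelopes of the nodal set are viscosity sub- and
supersolutions, which identifies $Y$, and it identifies $Z$ by discretizing the covariation
of $X$ and $Y$. The Stroock-Varadhan uniqueness theorem finishes the argument.

We prove the theorem without the two further hypotheses, and we replace everything after
the PDE estimates by the following observation. By scaling, the Hessian of $u$ is at most of
order $(T-t)^{-1/2}$. The difference $Y-u(\cdot,X)$ solves a linear BSDE whose coefficients
are of that order, so they are integrable in time, though not square integrable. Now stop at
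$T-\e^2$. A change of measure removes the coefficient of $Z$ at no cost in the supremum
norm, and the coefficient of $Y$ costs a factor that is bounded uniformly in $\e$. At time
$T-\e^2$, both $Y$ and $u(\cdot,X)$ are within $C\e$ of $g(X)$. Sending $\e\to0$ gives
\eqref{FK}, and the forward equation becomes an SDE with Lipschitz coefficients before time $T$.

Most of the ingredients have precedents. Comparing a solution with $u(t,X_t)$ is the four
step scheme of Ma, Protter \& Yong \cite{MPY}. For $\si$ independent of $z$, Delarue
\cite{D} treated Lipschitz data, and Delarue \& Guatteri \cite{DG} adapted the scheme to weak
solutions and to functions $u$ whose derivatives are singular at $T$. The latter work is the
closest to ours in strategy. For $\si$ depending on $z$, \cite[Theorem 3.9]{WZ} carries out the
scheme when the Hessian is bounded, and the standard linearization in Lemma \ref{lem} also
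appears in the proofs of \cite[Theorems 4.7 and 4.8]{WZ}. Our point is that the constant in this
linearization involves only the time integral of the Hessian bound, so that the scheme
covers all the data allowed in the main theorem.

No result of \cite{WZ} is used. In particular, we derive the estimates for $u$ from three
classical interior estimates and short time existence. For the gradient bound we use the
doubling argument of Ishii \& Lions \cite{IL} with the reflection of Lindvall \& Rogers
\cite{LR}, see also Porretta \& Priola \cite{PP}. This is what makes \eqref{decay} unnecessary.

Section \ref{sect-weak} contains the definitions and the basic estimate. Existence and
uniqueness are proved in Section \ref{sect-well}, and $u$ is constructed in the Appendix.

\section{Weak solutions and a verification estimate}\label{sect-weak}

\subsection{Definitions}

The processes $B$ and $X$ take values in $\dbR^d$ and $Y$ is scalar. Gradients and $Z$ are
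row vectors. For matrices, $A:A':=\mathrm{tr}(A^\top A')$ and $|A|^2:=A:A$. The following is
\cite[Assumption 4.1]{WZ} without its last item, the one involving \eqref{decay}.

\begin{assum}\label{assum}
(i) $\si(t,x,y,z)$, $f(t,x,0,0)$ and $g(x)$ are bounded by $C_0$.

(ii) $\si$ and $f$ are continuous in $t$, and $\si,f,g$ are $L$-Lipschitz in $(x,y,z)$.

(iii) $\si$ is a symmetric $d\times d$ matrix with $\si\ge c_0I_d$, where $c_0>0$.
\end{assum}

The letter $C$ stands for constants that depend only on $T,d,C_0,c_0,L$.

\begin{defn}
A weak solution of \eqref{FBSDE} consists of a filtered probability space
$(\Omega,\dbF,\dbP)$ and progressively measurable processes $(B,\Theta,N)$ satisfying
\eqref{FBSDE}, such that $B$ is an $\dbF$-Brownian motion, $X,Y,N$ are continuous, $N$ is a
martingale with $N_0=0$ and $\langle N,X\rangle=0$, and
\[
\dbE\Big[\sup_{t\le T}\big(|X_t|^2+|Y_t|^2+|N_t|^2\big)+\int_0^T|Z_t|^2dt\Big]<\infty .
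\]
It is called strong if $N=0$ and $\Theta$ is progressively measurable for the augmented
filtration of $B$.
\end{defn}

Identities for $Z$ are understood $dt\times d\dbP$-a.e. Since $dB=\si^{-1}dX$, we also have
$\langle N,B\rangle=0$.

\subsection{Comparison with a smooth function}

\begin{lem}\label{lem}
Let Assumption \ref{assum} hold and let $(B,\Theta,N,\dbP)$ be a weak solution. Let
$0\le t\le\tau\le T$, and let $\varphi\in C^{1,2}([t,\tau]\times\dbR^d)$ be bounded with
bounded derivatives. Then $\D Y_s:=Y_s-\varphi(s,X_s)$ satisfies
\[
\|\D Y_t\|_\infty\le
\exp\Big(C\int_t^\tau\big[1+\|\pa^2_{xx}\varphi(s,\cdot)\|_\infty\big]ds\Big)
\Big[\|\D Y_\tau\|_\infty+(\tau-t)\|\cL\varphi\|_\infty\Big].
\]
\end{lem}

\begin{proof}
Put $\D Z_s:=Z_s-\pa_x\varphi(s,X_s)$. The function
\[
(y,z)\mapsto\frac12\si^2(s,x,y,z):\pa^2_{xx}\varphi(s,x)+f(s,x,y,z)
\]
is Lipschitz with constant $k(s):=C[1+\|\pa^2_{xx}\varphi(s,\cdot)\|_\infty]$. So, at $x=X_s$,
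its increment from $(\varphi,\pa_x\varphi)(s,X_s)$ to $(Y_s,Z_s)$ can be written as
$\gamma_s\D Y_s+\D Z_s\theta_s$, with $\gamma,\theta$ progressively measurable and
$|\gamma_s|,|\theta_s|\le k(s)$. By It\^o's formula,
\[
d\D Y_s=-\big[\cL\varphi(s,X_s)+\gamma_s\D Y_s\big]ds+\D Z_s\,(dX_s-\theta_s\,ds)-dN_s .
\]
Let $d\dbQ/d\dbP$ be the value at $\tau$ of the stochastic exponential of
$\int_t^\cdot\si^{-1}(s,\Theta_s)\theta_s\cdot dB_s$. The integrand is bounded, so $\dbQ$ is
a probability equivalent to $\dbP$ with square integrable density. In particular
$\sup_s|\D Y_s|$ is $\dbQ$-integrable. By Girsanov's theorem, $X-\int\theta\,ds$ and $N$ are
local martingales under $\dbQ$. Hence, with $\Gamma_s:=\exp\int_t^s\gamma_r\,dr$, so is
\[
\Gamma_s\D Y_s+\int_t^s\Gamma_r\,\cL\varphi(r,X_r)\,dr,\qquad t\le s\le\tau .
\]
This process has a $\dbQ$-integrable supremum, so it is a martingale. Thus $\D Y_t$ is a
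conditional expectation of its value at $\tau$, and it remains to note that
$0<\Gamma\le\exp\int_t^\tau k(s)\,ds$.
\end{proof}

For $0<\e\le\sqrt T$, let $g_\e$ be a standard mollification of $g$ at scale $\e$, regarded
as a function of $(t,x)$ that is constant in $t$. Then
\begin{equation}\label{ge}
|g_\e|\le C_0,\quad |g_\e-g|\le L\e,\quad |\pa_xg_\e|\le L,\quad
|\pa^2_{xx}g_\e|\le \frac C\e,\quad\text{and hence}\quad |\cL g_\e|\le\frac C\e .
\end{equation}

\section{Wellposedness of the weak FBSDE}\label{sect-well}

We need one fact about the PDE, which is proved in the Appendix.

\begin{thm}\label{thm-PDE}
Let Assumption \ref{assum} hold. Then \eqref{PDE} has a solution
$u\in C([0,T]\times\dbR^d)\cap C^{1,2}([0,T)\times\dbR^d)$ such that, for $t<T$,
\begin{equation}\label{est}
|u(t,x)-g(x)|\le C\sqrt{T-t},\qquad |\pa_xu(t,x)|\le C,\qquad
|\pa^2_{xx}u(t,x)|\le\frac{C}{\sqrt{T-t}} .
\end{equation}
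\end{thm}

Fix such a $u$ and consider the SDE
\begin{equation}\label{SDE}
X_t=x_0+\int_0^t\tilde\si(s,X_s)\,dB_s,\qquad
\tilde\si(t,x):=\si\big(t,x,u(t,x),\pa_xu(t,x)\big).
\end{equation}
By \eqref{est}, $\tilde\si$ is Lipschitz in $x$, uniformly on $[0,\tau]$ for each $\tau<T$.
So on any filtered space carrying $B$, the SDE has exactly one solution on $[0,T)$. This
solution is the limit of the Picard iterates, so it is adapted to $B$ and the law of $(B,X)$
does not depend on the space. Since $\tilde\si$ is bounded, it extends continuously to $T$.

\subsection{Existence}

\begin{thm}\label{thm-exist}
Let Assumption \ref{assum} hold. Then \eqref{FBSDE} has a strong solution with $Y$ and $Z$
bounded.
\end{thm}

\begin{proof}
Define $X$ by \eqref{SDE} and $(Y,Z,N)$ by \eqref{FK}. It\^o's formula and \eqref{PDE} give
$dY_t=-f(t,\Theta_t)dt+Z_t\,dX_t$ on $[0,T)$. The integrands are bounded, and $Y_t\to g(X_T)$
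as $t\uparrow T$. Thus \eqref{FBSDE} holds.
\end{proof}

\subsection{Uniqueness}

The next theorem contains \cite[Theorem 4.9]{WZ}.

\begin{thm}\label{thm-unique}
Let Assumption \ref{assum} hold. Then every weak solution of \eqref{FBSDE} satisfies
\eqref{FK} and \eqref{SDE}. In particular it is strong, it is pathwise unique, and the law
of $(B,\Theta,N)$ is unique.
\end{thm}

\begin{proof}
Fix $t<T$ and $0<\e\le\sqrt{T-t}$, and put $\tau:=T-\e^2$. We first apply Lemma \ref{lem} to
$g_\e$ on $[\tau,T]$. By \eqref{ge},
\[
\|Y_\tau-g_\e(X_\tau)\|_\infty\le e^{C(\e^2+\e)}\big[L\e+C\e\big]\le C\e .
\]
Since $|u(\tau,\cdot)-g_\e|\le C\e$, it follows that
$\|Y_\tau-u(\tau,X_\tau)\|_\infty\le C\e$. Next we apply the lemma to $u$ on $[t,\tau]$.
By \eqref{est},
\[
\|Y_t-u(t,X_t)\|_\infty\le C\e\,\exp\Big(C\int_0^T\Big[1+\frac1{\sqrt{T-s}}\Big]ds\Big)\le C\e .
\]
As $\e$ is arbitrary, the continuous process $Y-u(\cdot,X)$ vanishes. So does its quadratic
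variation, which for $t<T$ equals
\[
\int_0^t\big|[Z_s-\pa_xu(s,X_s)]\,\si(s,\Theta_s)\big|^2ds+\langle N\rangle_t .
\]
Since $\si$ is invertible, this proves \eqref{FK}. The forward equation in \eqref{FBSDE} is
then \eqref{SDE}.
\end{proof}

\begin{rem}
(i) The same proofs apply from any initial time. So a weak solution on $[t,T]$ with
$(X_t,Y_t)=(x,y)$ exists if and only if $y=u(t,x)$. That is, the nodal set of \cite{WZ} is the
graph of $u$, which also gives Theorems 4.7 and 4.8 there.

(ii) The Hessian bound in \eqref{est} is sharp. For $d=1$, $\si=1$, $f=0$ and
$g(x)=|x|\wedge1$, we have $\pa^2_{xx}u(t,0)\sim\sqrt{2/(\pi(T-t))}$. The energy estimate in
\cite[Theorem 3.9]{WZ} calls for $\int_0^T\|\pa^2_{xx}u(t,\cdot)\|^2_\infty dt<\infty$, which is
therefore not available. This is the reason for using the supremum norm.
\end{rem}

\begin{rem}
Uniqueness in law of $(\Theta,N)$ extends to the two variants mentioned after
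\cite[Assumption 4.1]{WZ}. If $\si$ is rectangular with $\si\si^\top\ge c_0^2I_d$, replace it
by $\bar\si:=(\si\si^\top)^{1/2}$, which satisfies Assumption \ref{assum}, and replace $B$ by
the Brownian motion $\int\bar\si^{-1}\si\,dB$. If $X$ has a bounded drift
$b(t,X_\cdot,Y_t,Z_t)$, use $\theta-b$ in place of $\theta$ in the density of $\dbQ$. Then
\eqref{FK} follows as before, and $X$ solves \eqref{SDE} with an added bounded drift depending
only on its own path. Its law is unique by Girsanov's theorem.
\end{rem}

\section{Appendix}

\subsection{Some classical results}

We state the results we use, with time reversed. Let
$Q_\rho:=[0,\rho^2]\times\{|\xi|\le\rho\}$, and let
\[
[w]_{\alpha,\rho}:=\sup\Big\{\frac{|w(s,\xi)-w(s,\xi')|}{|\xi-\xi'|^\alpha}:\
(s,\xi),(s,\xi')\in Q_\rho,\ \xi\ne\xi'\Big\}
\]
be the H\"older seminorm in space only. In (A)--(C), $v,a,F$ are smooth on $Q_1$, $a$ is
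symmetric, and
\begin{equation}\label{linear}
\pa_sv+a:\pa^2_{\xi\xi}v=F,\qquad \Lambda^{-1}I_d\le a\le\Lambda I_d,\qquad |v|\le\Lambda .
\end{equation}
The exponents $\alpha,\beta\in(0,1)$ in (A), (B) and the constant $\Lambda'$ depend only on
$d$ and $\Lambda$. In (C), $\beta\in(0,1)$ is arbitrary and $\Lambda'$ depends on it too.

\begin{itemize}
\item[(A)] (Krylov \& Safonov \cite{KS}; see also \cite[Chapter VII]{L}.)
If $|F|\le\Lambda(1+|\pa_\xi v|)$, then $[v]_{\alpha,1/2}\le\Lambda'$.

\item[(B)] (Ladyzhenskaya, Solonnikov \& Ural'tseva \cite[Chapter VI, Theorem 1.1]{LSU}.)
Suppose $a=\bar a(s,\xi,v,\pa_\xi v)$, where $\bar a$ is smooth, has the same ellipticity
bounds, and is $\Lambda$-Lipschitz in its last three arguments. If
$|F|,|\pa_\xi v|\le\Lambda$, then $[\pa_\xi v]_{\beta,1/2}\le\Lambda'$.

\item[(C)] (Interior Schauder estimate; Brandt \cite{B}, Knerr \cite[Theorem 1]{K}.)
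If $|F|$, $[F]_{\beta,1/2}$ and $[a]_{\beta,1/2}$ are at most $\Lambda$, then
$\sup_{Q_{1/4}}|\pa^2_{\xi\xi}v|+[\pa^2_{\xi\xi}v]_{\beta,1/4}\le\Lambda'$.

\item[(D)] (Short time existence on a torus; see e.g.\ Mantegazza \& Martinazzi \cite{MM}.)
If $\si,f,g$ are smooth, periodic in $x$ with a common period in each coordinate, and
$\si\ge c_0I_d$, then \eqref{PDE} has a unique smooth periodic solution on
$[t_0,T]\times\dbR^d$ for some $t_0<T$.
\end{itemize}

The appendix of \cite{WZ} also uses (B) and a Schauder estimate. In addition it quotes global
solvability and a gradient bound from \cite{LSU}. We prove these two, using (A) and (D).

\subsection{Proof of Theorem \ref{thm-PDE}}

In Steps 1--4 the data are smooth and periodic in $x$, and $u$ is a smooth periodic solution on
$[t_0,T]\times\dbR^d$ for some $t_0\in[0,T)$. The constants do not depend on $t_0$, the period,
or the extra smoothness.

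\medskip
{\it Step 1. Distance to $g$.} By \eqref{ge}, the function $w:=u-g_\e$ satisfies
\[
\Big|\pa_tw+\frac12\si^2(t,x,u,\pa_xu):\pa^2_{xx}w\Big|\le L\big(|w|+|\pa_xw|\big)+\frac C\e,
\qquad |w(T,\cdot)|\le L\e .
\]
The maximum principle gives $|w(t,\cdot)|\le e^{LT}[L\e+C(T-t)/\e]$. Taking $\e=\sqrt{T-t}$, we
obtain the first bound in \eqref{est}. In particular $|u|\le C$.

\medskip
{\it Step 2. H\"older continuity.} Fix $(t,x)$ with $t<T$, put $r:=\sqrt{T-t}$, and define
\begin{equation}\label{v}
v(s,\xi):=\frac{u(t+r^2s,x+r\xi)-g(x)}{r},\qquad (s,\xi)\in Q_1 .
\end{equation}
By Step 1 and the Lipschitz continuity of $g$, we have $|v|\le C$. Moreover $v$ satisfies
\eqref{linear} with
\begin{equation}\label{aF}
(a,F)=\Big(\frac12\si^2,\,-rf\Big)\big(t+r^2s,\ x+r\xi,\ g(x)+rv,\ \pa_\xi v\big).
\end{equation}
As $r\le\sqrt T$, we have $|F|\le C(1+|\pa_\xi v|)$. So (A) gives
$|u(t,x)-u(t,x')|\le Cr^{1-\alpha}|x-x'|^\alpha$ when $|x-x'|\le r/2$. When $|x-x'|>r/2$, Step 1
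bounds the same difference by $C|x-x'|$. Hence
\begin{equation}\label{holder}
|u(t,x)-u(t,x')|\le C|x-x'|^\alpha\qquad\text{for }|x-x'|\le1 .
\end{equation}

\medskip
{\it Step 3. The gradient bound.} Let $\phi(\ell):=2\ell-\ell^{1+\alpha}$. On $(0,1]$ we have
$\phi(\ell)\ge\ell$, $0\le\phi'(\ell)\le2$ and $\phi''(\ell)\le-\alpha\ell^{\alpha-1}$. For
$\rho\in(0,1]$ to be chosen, put $K:=1+L+2\|u\|_\infty/\rho$. We claim that
\[
\Phi(t,x,x'):=u(t,x)-u(t,x')-K\phi(|x-x'|)\le0\qquad\text{whenever }|x-x'|\le\rho .
\]
This implies $|\pa_xu|\le2K$.

Suppose the claim fails. By periodicity, $\Phi$ attains a positive maximum over this set at
some $(t,x,x')$. Put $\ell:=|x-x'|$. The choice of $K$ forces $t<T$ and $0<\ell<\rho$, and so
\begin{equation}\label{first}
\pa_tu(t,x)\le\pa_tu(t,x'),\qquad \pa_xu(t,x)=\pa_xu(t,x').
\end{equation}
Write $S,h,A$ for the values of $\si(\cdot,u,\pa_xu)$, $f(\cdot,u,\pa_xu)$, $\pa^2_{xx}u$ at
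$(t,x)$, and $S',h',A'$ for their values at $(t,x')$. The two gradients agree, so the dependence
on $z$ drops out and \eqref{holder} gives
\begin{equation}\label{close}
|S-S'|+|h-h'|\le C\ell^\alpha .
\end{equation}
We take $\rho$ small enough that the right side is at most $c_0$.

Let $e:=(x-x')/\ell$ and $\Pi:=I_d-ee^\top$. The second derivative of $\Phi$ in any spatial
direction $(\eta,\eta')$ is nonpositive, that is,
\begin{equation}\label{second}
A\eta\cdot\eta-A'\eta'\cdot\eta'\le
K\phi''(\ell)\,|e^\top(\eta-\eta')|^2+K\frac{\phi'(\ell)}{\ell}\,|\Pi(\eta-\eta')|^2 .
\end{equation}
Choose the unit vector $\nu$ such that $S'\nu=\mu e$ with $\mu>0$, and note that $\mu\ge c_0$.
The reflection $R:=I_d-2\nu\nu^\top$ is orthogonal, and
\[
M:=S-S'R=(S-S')+2\mu\,e\nu^\top .
\]
By \eqref{close}, $|e^\top M|\ge2\mu-c_0\ge c_0$ and $|\Pi M|\le C\ell^\alpha$. Take
$\eta,\eta'$ in \eqref{second} to be the $i$-th columns of $S$ and $S'R$, and sum over $i$. This gives
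\[
S^2:A-(S')^2:A'\le K\big[-\alpha c_0^2\,\ell^{\alpha-1}+C\ell^{2\alpha-1}\big].
\]
Combining this with \eqref{first} and \eqref{close}, and using
$\ell^\alpha\le K\ell^{2\alpha-1}$, we find
\[
0=\cL u(t,x)-\cL u(t,x')\le\frac K2\,\ell^{\alpha-1}\big[-\alpha c_0^2+C\rho^\alpha\big].
\]
Here $C$ does not depend on $K$ or $\rho$. For a small $\rho$ depending only on $T,d,C_0,c_0,L$,
this is a contradiction. The second bound in \eqref{est} follows.

\medskip
{\it Step 4. The Hessian bound.} Return to \eqref{v} and \eqref{aF}. By Step 3,
$|\pa_\xi v|\le C$ and $|F|\le C$. Since $r\le\sqrt T$, both $a$ and $F$ are $C$-Lipschitz
functions of $(\xi,v,\pa_\xi v)$. Thus (B) gives $[\pa_\xi v]_{\beta,1/2}\le C$. Then
$[a]_{\beta,1/2}+[F]_{\beta,1/2}\le C$, and (C) applies. As
$\pa^2_{\xi\xi}v(0,\xi)=r\,\pa^2_{xx}u(t,x+r\xi)$, we obtain the third bound in \eqref{est},
and also
\begin{equation}\label{schauder}
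\|u(t,\cdot)\|_{C^{2+\beta}(\dbR^d)}\le C(T-t)^{-(1+\beta)/2}.
\end{equation}

\medskip
{\it Step 5. Existence.} For smooth periodic data, let $t_*<T$ be the infimum of those
$t_0\ge0$ for which the solution in (D) exists on $[t_0,T]$. A spatial derivative of $u$ of
order $m\ge1$ solves a linear equation with the same leading coefficient, whose right side is a
smooth function of $(t,x)$ and the spatial derivatives of $u$ of order at most $m+1$. So
\eqref{schauder}, (C) and induction on $m$ bound all derivatives of $u$ as $t\downarrow t_*$.
Hence $u$ extends smoothly to $t_*$, and (D) applied at $t_*$ shows that $t_*=0$.

For general data, let $\pi_n:\dbR\to[-n,n]$ be the $4n$-periodic, $1$-Lipschitz function
equal to the identity on $[-n,n]$. Replace each coordinate $x_i$ in $\si,f,g$ by $\pi_n(x_i)$,
extend $\si,f$ constantly in $t$ outside $[0,T]$, and mollify in all variables at scale $1/n$.
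The new data are smooth and periodic, satisfy Assumption \ref{assum} uniformly in $n$, and
converge locally uniformly to $\si,f,g$. The corresponding solutions $u_n$ satisfy \eqref{est}
and \eqref{schauder} uniformly, and $|\pa_tu_n|\le C(T-t)^{-1/2}$ by the equation. By the
Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly on $[0,T)\times\dbR^d$ to some $u$.
By interpolation with \eqref{schauder}, $\pa_xu_n$ and $\pa^2_{xx}u_n$ converge locally uniformly
too, and then so does $\pa_tu_n$, by the equation. Thus $u\in C^{1,2}([0,T)\times\dbR^d)$,
$\cL u=0$, and \eqref{est} holds. The first bound in \eqref{est} shows that $u$ extends
continuously to $T$ with $u(T,\cdot)=g$. \qed

\end{document}
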